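\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\term}{\circledast}
\newcommand{\walk}{\mathsf{walk}}
\newcommand{\sd}[1]{\widetilde{#1}}

\begin{document}

\title{The Index Hierarchy between Words and Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The index hierarchy of alternating parity automata, which is also the alternation hierarchy of the modal $\mu$-calculus, collapses over words and is strict over trees. Lehtinen and Boker asked how far it collapses on structures that lie in between, and on how simple a class it becomes strict.

This article shows that the hierarchy can stop at any level. Starting from acyclic graphs, we build classes of Kripke structures by alternating two operations: adding a bounded number of vertices, and connecting components acyclically. Each operation costs exactly one priority. In particular, three priorities are necessary and sufficient when every strongly connected component has a bounded feedback vertex set.

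We then prove that the hierarchy is strict already on finite undirected trees, and hence on structures of tree-width one.

Both lower bounds come from \emph{saturation}, a way of removing one priority at a time from an alternating automaton, which also gives a proof of Bradfield's hierarchy theorem without diagonalisation.
\end{abstract}

\maketitle

\section{Introduction}

An alternating parity automaton reads a structure by means of a game. Eve and Adam move through the structure, the automaton announces a priority at each move, and the greatest priority announced infinitely often decides the winner. The number of priorities needed to express a property is the standard measure of its complexity, and corresponds to the alternation of fixpoints in the modal $\mu$-calculus~\cite{Wil01}.

Whether additional priorities help depends on the structures. Over infinite words, weak automata suffice~\cite{KV01}. Over trees, and over finite graphs, every additional priority expresses new properties~\cite{Bra98,Arn99}. Lehtinen and Boker~\cite{LB20} used register games to study an intermediate class, the Kripke structures in which each strongly connected component (SCC) has a feedback vertex set of bounded size. There, an automaton with $n$ states is equivalent to one with $O(\log n)$ priorities. They left open whether a constant number of priorities suffices on this class, and what the simplest class is on which the hierarchy is strict. This article answers the first question exactly, as one case of a general theorem, and obtains strictness at the least possible tree-width.

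\subsubsection*{An exact collapse at every level}
Fix $d\geq 2$. Let $\C_1^d$ be the class of acyclic graphs. For even $k$, let $\C_k^d$ consist of the graphs that fall into $\C^d_{k-1}$ once at most $d$ vertices are deleted. For odd $k\geq 3$, let it consist of the graphs whose SCCs are all in $\C^d_{k-1}$. We prove that over $\C_k^d$ \emph{every automaton is equivalent to one with $k$ priorities, and $k-1$ priorities do not suffice} (Theorem~\ref{thm:exact}). The class of Lehtinen and Boker is $\C_3^d$. It also follows that the number of priorities needed over structures of cycle rank $r$, the graph-theoretic form of star height, is linear in $r$.

\subsubsection*{Strictness on undirected trees}
One might expect the collapse to extend to other structures that are close to acyclic, such as those of bounded tree-width. It does not. We prove that \emph{the hierarchy is strict over finite undirected trees} (Theorem~\ref{thm:trees}). On finite trees whose edges point away from the root, one priority is enough. Making the edges symmetric restores the whole hierarchy, because an automaton cannot tell which neighbour it came from.

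\subsubsection*{Saturation}
Arnold's proof of strictness~\cite{Arn99} diagonalises against the acceptance game. This game is a product with the automaton, so it leaves the classes that we consider. We instead remove priorities one by one. We give one player, at every step, the option of jumping to vertices that exhibit every behaviour the automaton can display on positions that are lost for him. The real successor is then hidden among these vertices, and the automaton behaves in the same way everywhere. Its highest priority can be replaced by a test that is known in advance, and an automaton with one priority fewer remains. Transferring a labelling from one structure to another is an idea that goes back to Rabin's pumping argument for B\"uchi automata~\cite{Rab70} and to Ajtai--Fagin games~\cite{AF90}. Saturation is what allows us to iterate it.

\subsubsection*{Of other restricted classes}
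The hierarchy is known to collapse over acyclic graphs~\cite{Mat02}, transitive graphs~\cite{AlF09}, graphs with bounded feedback vertex sets~\cite{GKL14} and trees with countably many branches~\cite{ISB16}. The first and third of these are our classes $\C^d_1$ and $\C^d_2$. In all of these cases three priorities suffice. D'Agostino and Lenzi showed that weak automata are not enough even when all SCCs are singletons~\cite{DL10}. They also proved that the hierarchy is infinite over finite symmetric graphs~\cite{DL15} and over finite planar graphs~\cite{DL18}. Theorem~\ref{thm:trees} strengthens both of these results. We know of no earlier proof of strictness over finite structures of bounded tree-width. Indeed, over tree-width one the usual witnesses, the languages of parity games, drop to the second level~\cite{DL12}.

\section{Parity Automata}

A \emph{structure} is a finite directed graph whose vertices carry letters from a finite alphabet. A vertex may have no successor. A class of graphs stands for all labellings of its members, with any initial vertex.

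\begin{defi}[Automata]
An \emph{automaton} has a finite set $Q$ of states, an initial state, and a transition function $\delta$. This function maps a state and a letter to a positive Boolean formula, possibly $\mathtt{true}$ or $\mathtt{false}$, over \emph{moves} $(m,p,q)$, where $m\in\{\varepsilon,\Diamond,\Box\}$, $p\in\mathbb N$ is a \emph{priority} and $q\in Q$.

In the \emph{acceptance game}, at a position $(v,q)$, the players evaluate $\delta(q,\sigma)$, where $\sigma$ is the letter of $v$. Eve resolves disjunctions and wins at $\mathtt{true}$. Adam resolves conjunctions and wins at $\mathtt{false}$. At a move $(m,p,q')$ the priority $p$ is seen and the play continues from $(w,q')$. Here $w=v$ if $m=\varepsilon$, and otherwise $w$ is a successor of $v$, chosen by Eve if $m=\Diamond$ and by Adam if $m=\Box$. A player who cannot choose loses. Even priorities \emph{favour} Eve and odd ones favour Adam. An infinite play is won by the player favoured by the greatest priority seen infinitely often.

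A player \emph{wins the automaton at $v$} if they win from $v$ and the initial state. Two automata are \emph{equivalent} over a class if they have the same winner at every vertex of every structure in the class.
\end{defi}

We use positional determinacy~\cite{EJ91} throughout, and the fact that bisimilar vertices have the same winner in every state. An \emph{$[i..j]$-automaton} has all its priorities in $[i..j]$. Automata without $\varepsilon$-moves are those of~\cite{LB20}, up to storing the last priority in the state. Our upper bounds and our witnesses are $\varepsilon$-free, whereas our lower bounds hold against all automata.

\begin{defi}[Collapse and separation]
Over a class of structures, the hierarchy \emph{collapses to level $k$} if every $\varepsilon$-free automaton is equivalent to an $\varepsilon$-free $[1..k]$-automaton. It is \emph{separated at level $k$} if some $\varepsilon$-free $[1..k]$-automaton is equivalent to no $[0..k-1]$-automaton. It is \emph{strict} if it is separated at every level $k\geq1$.
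\end{defi}

Exchanging the players and shifting the priorities by one complements an automaton. Both notions are therefore symmetric in $[1..k]$ and $[0..k-1]$. These two indices correspond, in an order that depends on the parity of $k$, to the classes $\Sigma_k$ and $\Pi_k$ of the $\mu$-calculus~\cite{Wil01}.

\section{Collapsing the Hierarchy}\label{sec:upper}

\subsection{Definitions and Observations}

\begin{defi}
Let $d\geq1$. The class $\C_1^d$ consists of the finite acyclic graphs. For even $k$, a graph is in $\C_k^d$ if deleting at most $d$ vertices leaves a graph in $\C_{k-1}^d$. For odd $k\geq3$, a graph is in $\C_k^d$ if each of its SCCs is in $\C_{k-1}^d$.
\end{defi}

\begin{exa}
Lassos, which represent ultimately periodic words, are in $\C_2^1$. Flat structures, in which every SCC has at most one cycle, are in $\C_3^1$. The class $\C_{2r+1}^1$ consists exactly of the graphs of cycle rank at most $r$~\cite{Egg63}.
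\end{exa}

To \emph{split} a vertex $v$ is to replace it by an edge $v'\to v''$, where $v'$ receives the incoming edges of $v$ and $v''$ its outgoing edges.

\begin{lem}\label{lem:closure}
The class $\C_k^d$ is contained in $\C_{k+1}^d$. It is closed under taking subgraphs, adding a vertex that lies on no cycle, and splitting a vertex. If $G\in\C_k^d$ and a map $H\to G$ preserves edges and is at most $n$-to-one, then $H\in\C_k^{dn}$.
\end{lem}

\begin{proof}
The closure properties and the last claim follow by induction on $k$, and are clear for $k=1$. For odd $k\geq3$, each SCC of the new graph is a single vertex on no cycle, or is a subgraph of an old SCC, or is obtained from one by splitting, or maps into one. For even $k$, we keep the set of deleted vertices, or take its preimage. If a deleted vertex $v$ is split, we delete $v'$, after which $v''$ lies on no cycle. The containment follows from closure under subgraphs.
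\end{proof}

\subsection{Monitors}

As in a register game~\cite{LB20}, we let Eve translate the priorities of a play, as it unfolds, into a smaller range. She uses one pair of priorities for each level of nesting. Related uses of bounded counters and Strahler numbers appear in~\cite{BJW02,DJT20,IL25}.

Fix a finite set $I$ of priorities. A \emph{monitor} is a nondeterministic finite automaton that reads words over $I$ and outputs a priority on each transition. It is \emph{sound} if every infinite word with a run whose outputs satisfy the parity condition satisfies the parity condition itself.

A graph whose edges carry priorities from $I$ is \emph{even} if the greatest priority on each cycle is even. A monitor \emph{follows} such a graph if, when a path from any vertex is revealed edge by edge, Eve can choose transitions so that the run never blocks and, if the path is infinite, its outputs satisfy the parity condition.

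\begin{lem}\label{lem:monitor}
For all $k$ and $D$ there is a sound monitor $\R_k$, with outputs in $[1..k]$, that follows every even graph in $\C_k^D$.
\end{lem}

\begin{proof}
The monitor $\R_1$ has one state and always outputs $1$. It is sound vacuously, and acyclic graphs have no infinite paths.

\begin{description}
\item[Case of odd $k\geq3$] We add to $\R_{k-1}$, from every state and on every letter, a transition to the initial state with output $k$. A run that satisfies the parity condition takes these transitions finitely often, so $\R_k$ is sound. Eve takes them on the edges between SCCs, and within an SCC she uses $\R_{k-1}$.

\item[Case of even $k$] We use the counters of~\cite{BJW02}, one for each odd $p\in I$. Reading $p$ resets the counters of smaller priorities and, if $p$ is odd, increments the counter of $p$. The counters block if one of them exceeds $D+1$. They block on every word that violates the parity condition. They never block on a path of an even graph with at most $D+1$ vertices, since $D+2$ edges of odd priority $p$, with nothing greater in between, would contain a cycle whose greatest priority is $p$.

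On each letter, $\R_k$ either takes a transition of $\R_{k-1}$ or makes a \emph{return}. A return outputs $k$, resets $\R_{k-1}$, and feeds to the counters the greatest priority read since the previous return, or since the start. If a run makes infinitely many returns, then the counters never block and the word satisfies the parity condition. Otherwise soundness follows from that of $\R_{k-1}$.

Let $H$ be even, with $H-X\in\C_{k-1}^D$ and $|X|\leq D$. Eve returns exactly on the edges that enter $X$. Without these edges, $H$ is in $\C_{k-1}^D$ by Lemma~\ref{lem:closure}, so she can use $\R_{k-1}$ between returns. Consider the graph on $X$ and the starting vertex that has an edge of priority $p$ for each nonempty path of $H$ with greatest priority $p$. It is even, and the values fed to the counters label one of its paths. Hence the counters never block. \qedhere
\end{description}
\end{proof}

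\begin{thm}\label{thm:upper}
For all $k,d\geq1$, the hierarchy collapses to level $k$ over $\C_k^d$.
\end{thm}

\begin{proof}
Let $\A$ be $\varepsilon$-free with $n$ states, and take $\R_k$ for $D=dn$. The automaton $\A'$ simulates $\A$ and stores a state of $\R_k$ and the priority of the last move. Before each transition of $\A$ but the first, Eve chooses a transition of $\R_k$ on the stored priority, and loses if there is none. Its output is the priority of the next move of $\A'$. The first move has priority $1$.

By soundness, a winning strategy of Eve for $\A'$ is also winning for $\A$. Conversely, fix a positional winning strategy of Eve for $\A$ on a structure $S\in\C_k^d$. The positions $(v,q)$ of her winning region, with the moves that are consistent with the strategy, form an even graph $H$. Projection onto $S$ preserves edges and is at most $n$-to-one, so $H\in\C_k^{dn}$. Eve wins $\A'$ by combining her strategy with the choices by which $\R_k$ follows $H$.
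\end{proof}

\section{Types, Labellings and Branches}

This section collects three tools that both lower bounds use. Fix an automaton $\A$ and a player $P$. The \emph{type} $\tau(v)\subseteq Q$ of a vertex $v$ is the set of states $q$ such that $P$ wins from $(v,q)$.

\begin{lem}[Stopping]\label{lem:stop}
Let $X$ be a set of vertices. Stop the acceptance game as soon as a $\Diamond$- or $\Box$-move enters $X$, and award it to the winner of the position reached. This changes the winner of no position. In particular, $\tau(v)$ depends only on the letter of $v$ and on the set of types of its successors.
\end{lem}

\begin{proof}
A winning strategy never leaves the winning region of its player, so it still wins the stopped game. For the last claim, let $X$ contain all vertices.
\end{proof}

Suppose that $\A$ is a $[0..k-1]$-automaton and that $k-1$ favours $P$. A \emph{labelling} $Z$ assigns a subset of $Q$ to each vertex. Let $\A^-$ be the automaton that reads structures together with a labelling, and behaves like $\A$ except on moves $(m,k-1,q)$. It makes such a move with priority $0$ and then ends the game, which $P$ wins if and only if $q\in Z(w)$ for the vertex $w$ reached. For $k\geq2$, this is a $[0..k-2]$-automaton. We call $Z$ \emph{self-supporting} if $P$ wins $\A^-$ from $(v,q)$ whenever $q\in Z(v)$.

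\begin{lem}[Labellings]\label{lem:label}
The labelling $\tau$ is self-supporting. If $Z$ is self-supporting, then $Z(v)\subseteq\tau(v)$ for all $v$.
\end{lem}

\begin{proof}
A winning strategy for $\A$ passes every test of $\tau$. For the second claim, $P$ plays a winning strategy for $\A^-$ and starts afresh after each move of priority $k-1$. Either this priority is seen infinitely often, or the play eventually follows one winning strategy to the end.
\end{proof}

\begin{defi}[Branches and flowers]
A \emph{branch} is a structure with an \emph{entry} vertex and a distinct \emph{exit} vertex that has no successors. The \emph{outcome} of a play from the entry to the exit is the pair consisting of the greatest priority seen and the final state. The \emph{profile} of the branch is the set of pairs $(q,F)$, with $F$ a set of outcomes, such that $P$ wins from the entry in state $q$ when the game stops at the exit and is won there by $P$ exactly for the outcomes in $F$.

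A \emph{flower} is obtained from finitely many branches by merging their exits into one \emph{centre}, which gets an edge to each entry.
\end{defi}

For a given automaton there are finitely many profiles.

\begin{lem}[Flowers]\label{lem:flower}
Let two flowers have centres $x$ and $x'$ with the same letter. Suppose that each profile of a branch at $x$ is contained in one at $x'$, and that each profile at $x'$ contains one at $x$. Then $\tau(x)\subseteq\tau(x')$.
\end{lem}

\begin{proof}
Fix a positional winning strategy of $P$ in the first flower. Suppose that she wins from the entry of a branch $\beta$ in state $q$, and let $F(\beta,q)$ be the set of outcomes that the strategy allows from there. Then $(q,F(\beta,q))$ is in the profile of $\beta$.

In the second flower, $P$ maintains a shadow play in the first one that is consistent with her strategy, and at the centre she copies this strategy. Whichever player chooses a branch, she can arrange that the play enters some $\beta'$ and the shadow some $\beta$ whose profile is contained in that of $\beta'$. If the current state is $q$, she plays in $\beta'$ to win for $F(\beta,q)$. If the play returns to $x'$, she extends the shadow by a passage through $\beta$ with the same outcome. Either the play eventually stays in one branch, where she wins, or it has the same winner as its shadow.
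\end{proof}

From now on, $P_k$ is the player favoured by $k-1$ and $O_k$ is the player favoured by $k$. Thus $O_k=P_{k-1}$. When $k$ is clear we write $P$ and $O$, refer to $P$ as ``she'', and take types with respect to $P$.

\section{Saturation and Directed Structures}\label{sec:directed}

We show that Theorem~\ref{thm:upper} is optimal for $d\geq2$. In this section $\C_j$ stands for $\C_j^2$, and $\hat k$ is the least odd integer that is at least $k$.

\subsection{Arenas}

The witnesses are parity games whose moves come in a fixed order.

\begin{defi}[Arenas]
The \emph{template} $T_1$ is a single vertex $s_1$ with a loop. For $k\geq2$, the template $T_k$ is obtained from $T_{k-1}$ by adding vertices $s_k,e_k,x_k$, redirecting to $s_k$ all edges that enter $s_{k-1}$, and adding the edges
\[ s_k\to e_k,\quad s_k\to x_k,\quad e_k\to s_{k-1},\quad e_k\to x_k,\quad x_k\to s_k. \]
The vertices of $T_k$ serve as letters, together with one more letter $\term$. A \emph{$k$-arena} is a structure in which the vertices labelled $\term$, called \emph{terminals}, have no successors, and every other vertex satisfies the following. If its letter is $\sigma$, then the set of letters of its successors, with $\term$ read as $s_k$, is the set of successors of $\sigma$ in $T_k$.

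For $j\geq2$, the letter $s_j$ belongs to $O_j$ and $e_j$ belongs to $P_j$. The remaining letters of $T_k$ belong to Eve. The letter $x_j$ has priority $j$, and all others have priority $1$. The one-state $[1..k]$-automaton $\W_k$ lets the owner of the current letter choose a successor, with the priority of that letter. At a terminal, $P_k$ wins.
\end{defi}

Note that $T_k-s_k$ is acyclic.

\subsection{Removing one priority}

\begin{prop}\label{prop:directed}
For every $k\geq1$ and every $[0..k-1]$-automaton $\A$, there are $k$-arenas $G^P$ and $G^O$, with vertices $g^P$ and $g^O$ labelled $s_k$, such that:
\begin{enumerate}
\item $G^P\in\C_{\hat k}$, and $P$ wins $\W_k$ at $g^P$.
\item $G^O\in\C_{k+1}$, and $O$ has a winning strategy for $\W_k$ at $g^O$ whose plays stay in a set $K$ of non-terminal vertices such that $K-g^O$ induces a graph in $\C_{\widehat{k-1}}$.
\item $\tau(g^P)\subseteq\tau(g^O)$.
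\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $k$. For $k=1$, consider a path $\cdots\to v_2\to v_1\to v_0$ in which $v_0$ is a terminal and the other vertices are labelled $s_1$. Choose $0<i<j$ with $\tau(v_i)=\tau(v_j)$. Let $G^P$ be the path from $v_j$, let $G^O$ be the cycle $v_j\to\cdots\to v_{i+1}\to v_j$, and let $g^P=g^O=v_j$. Since $\A^-$ makes only one move, the types of the path form a self-supporting labelling of the cycle. Lemma~\ref{lem:label} gives (3), and (1) and (2) are clear.

Now let $k\geq2$.

\medskip\noindent\emph{Saturation.}
Call a vertex \emph{available} if it is labelled $e_k$ or $x_k$, it lies in a $k$-arena in $\C_{\hat k}$, and $P$ wins $\W_k$ at it. Choose one available vertex for each combination of letter and type that occurs. Let $U$ be the finite set of chosen vertices, and let $\U\in\C_{\hat k}$ be the disjoint union of their arenas. Both letters occur in $U$, as one sees by turning the vertex $s_k$ of $T_k$ into a terminal.

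Take $T_k$ and $\U$, and replace the edges that leave $s_k$ by edges to all of $U$. Let $z_\sigma$ be the type of the template vertex $\sigma$ in this structure.

Given a $(k-1)$-arena $C$ and a vertex $c$ labelled $s_{k-1}$, the \emph{lift} $L(C,c)$ is the $k$-arena obtained from $C$, $\U$ and a new vertex $x$ labelled $x_k$ as follows.
\begin{itemize}
\item For each $v$ in $C$ labelled $s_{k-1}$, add vertices $v^s$ and $v^e$ labelled $s_k$ and $e_k$. Redirect to $v^s$ the edges that enter $v$, and add the edges $v^s\to v^e$, $v^e\to v$ and $v^e\to x$.
\item Relabel each terminal $v$ of $C$ by $s_k$, rename it $v^s$, and add the edge $v^s\to x$.
\item Add edges from every $v^s$ to all of $U$, and the edge $x\to c^s$.
\end{itemize}
The vertices outside $\U$ are called \emph{inner}. No edge leaves $\U$. Let $Z$ be the labelling that assigns $z_\sigma$ to each inner vertex with letter $\sigma$, and agrees with $\tau$ on $\U$.

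\medskip\noindent\emph{Use of the induction hypothesis.}
The lift, labelled with $Z$, is a flower with centre $x$ and a single branch, whose entry is $c^s$. There is a $[0..k-2]$-automaton $\B$, independent of $C$ and $c$, with a state for each pair $(q,F)$, such that $P$ wins from this state at $c$ if and only if $(q,F)$ is in the profile of this branch for $\A^-$.

Indeed, $\B$ simulates $\A^-$. It stores the greatest priority seen, and whether the simulated position is $v$, $v^s$, $v^e$ or a particular vertex of $\U$. Steps that do not follow an edge of $C$ become $\varepsilon$-moves, and choices between such steps become Boolean connectives. The value of $Z$ is determined by the stored information and the current letter. On reaching $x$, the automaton ends the game according to $F$.

Apply the induction hypothesis to $\B$, and recall that the roles of the players are exchanged. We obtain $(k-1)$-arenas $C^O$ and $C^P$, with vertices $c^O$ and $c^P$, with the following properties.
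\begin{itemize}
\item $C^O\in\C_{\widehat{k-1}}$, and $O$ wins $\W_{k-1}$ at $c^O$.
\item $P$ wins $\W_{k-1}$ at $c^P$ while staying in a set $K$ of non-terminal vertices, and $K-c^P\in\C_{\widehat{k-2}}$.
\item If $O$ wins $\B$ from some state at $c^O$, then he does so at $c^P$. By determinacy, the profile that belongs to $c^P$ is contained in the one that belongs to $c^O$.
\end{itemize}

\medskip\noindent\emph{The arena $G^P$.}
We keep only the part of $C^P$ that $P$ needs. Let $C^\circ$ consist of $K$ and a copy of $T_{k-1}$, whose vertex $s_{k-1}$ we call $h$. Each edge of $C^P$ that leaves $K$ is redirected to the template vertex with the letter of its target, or to $h$ if the target is a terminal. Let $G^P$ be $L(C^\circ,c^P)$ with the additional edge $h^s\to x$, and let $g^P=(c^P)^s$.

Player $P$ wins $\W_k$ at $g^P$ by following her strategy in $K$ and always moving from $v^e$ to $v$. The only new option of $O$ is to move to $U$, where $P$ wins.

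Delete $g^P$ and $h^s$ from the inner part of $G^P$. What remains is obtained from $K-c^P$ by splitting vertices and adding vertices that lie on no cycle. By Lemma~\ref{lem:closure} it is in $\C_{\widehat{k-2}}=\C_{\hat k-2}$. The inner part is therefore in $\C_{\hat k-1}$, and $G^P\in\C_{\hat k}$. This proves (1).

It follows that $P$ wins $\W_k$ at $x$ and at every $v^e$, and that these vertices are available. Hence the successors of each inner vertex labelled $s_k$ have exactly the types that occur in $U$. By Lemma~\ref{lem:stop}, all these vertices have type $z_{s_k}$. Induction along the acyclic graph $T_k-s_k$ then shows that $\tau=Z$ on $G^P$.

\medskip\noindent\emph{Comparing two lifts.}
Let $C$ be the disjoint union of $C^P$ and $C^O$, and put $H^P=L(C,c^P)$ and $H^O=L(C,c^O)$. These differ only in the edge that leaves $x$.

We claim that $\tau=Z$ on $H^P$. In $G^P$, the copy of the template together with $h^s$, $h^e$ and $x$ contains each letter of $T_k$ once. Relate every inner vertex of $H^P$ to the one of these vertices that has the same letter. Also relate the vertices that come from $K$, and those of $\U$, to their copies in $G^P$. Every edge of $H^P$ is matched under this relation. So is every edge of $G^P$, with the possible exception of $h^s\to h^e$ and $h^s\to x$. The target of either edge has the type of a vertex in $U$, and every inner vertex labelled $s_k$ has an edge to that vertex. Thus either player can copy a winning strategy for $\A$ from $G^P$ to $H^P$, moving to $U$ whenever the strategy takes an unmatched edge. The claim follows.

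By Lemma~\ref{lem:label}, $Z$ is self-supporting on $H^P$. By Lemma~\ref{lem:flower} and the inclusion of profiles, the type of $x$ for $\A^-$ is at least as large in $H^O$ as in $H^P$. Stopping the game at $x$ shows that the same holds for every other vertex. So $Z$ is self-supporting on $H^O$, and $Z(v)\subseteq\tau(v)$ there.

\medskip\noindent\emph{The arena $G^O$.}
Let $G^O=L(C^O,c^O)$ and $g^O=(c^O)^s$. This is a part of $H^O$ that is closed under successors. Hence $\tau(g^O)\supseteq z_{s_k}=\tau(g^P)$, which is (3).

Player $O$ wins $\W_k$ at $g^O$ as follows. He plays his winning strategy in $C^O$ and restarts it after each visit to $x$. From $v^s$ he moves to $v^e$, or to $x$ if $v$ was a terminal. Either the priority $k$ is seen infinitely often, or the play eventually follows his strategy forever. These plays stay among the inner vertices, none of which is a terminal. Without $g^O$, the inner vertices induce a graph in $\C_{\widehat{k-1}}$, by Lemma~\ref{lem:closure}.

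Finally, if $k$ is odd then $\widehat{k-1}=\hat k=k$, so $G^O-g^O\in\C_k$. If $k$ is even then the inner part is in $\C_k$, and so is every SCC of $\U$. In both cases $G^O\in\C_{k+1}$. This proves (2).
\end{proof}

\subsection{The exact level}

\begin{thm}\label{thm:exact}
Let $d\geq2$ and $k\geq1$. Over $\C_k^d$, the hierarchy collapses to level $k$ and is separated at every level below $k$. For $k\geq2$, some automaton is not equivalent over $\C_k^d$ to any automaton with fewer than $k$ priorities.
\end{thm}

\begin{proof}
The collapse is Theorem~\ref{thm:upper}. Let $1\leq j<k$, and suppose that a $[0..j-1]$-automaton is equivalent to $\W_j$ over $\C_k^d$. The arenas of Proposition~\ref{prop:directed} lie in $\C_{j+1}\subseteq\C_k^d$. Player $P_j$ wins the automaton at $g^P$, and therefore at $g^O$, where she loses $\W_j$. This is a contradiction.

For the last claim, take two copies of the alphabet, and an automaton that behaves like $\W_{k-1}$ on one and like its complement on the other. An automaton with fewer than $k$ priorities can be renumbered into $[0..k-2]$ or $[1..k-1]$, and so fails on one of the copies.
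\end{proof}

\begin{cor}
Let $d\geq2$. Over the Kripke structures in which every SCC has a feedback vertex set of size at most $d$, the priorities $\{1,2,3\}$ suffice for every automaton, and two priorities do not.
\end{cor}

\begin{proof}
This is the case $k=3$. If every vertex is required to have a successor, as in~\cite{LB20}, add a loop to each terminal. The arenas stay in $\C_3^d$, and an automaton can simulate these loops by $\varepsilon$-moves.
\end{proof}

\begin{cor}\label{cor:rank}
Over structures of cycle rank at most $r\geq1$, the number of priorities needed to express all automata is between $r$ and $2r+1$.
\end{cor}

\begin{proof}
This class is $\C_{2r+1}^1$. It contains $\C^2_{2\lfloor r/2\rfloor+1}$, since deleting two vertices lowers the cycle rank by at most two.
\end{proof}

\begin{rem}
The proof of Proposition~\ref{prop:directed} uses only determinacy, bisimulation invariance and the pigeonhole principle. Strictness over all finite structures~\cite{Bra98} is a special case.
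\end{rem}

\section{Saturation and Undirected Trees}\label{sec:trees}

An \emph{undirected tree} is a structure whose edge relation is symmetric, has no loops, and forms a tree. The lift of the previous section is not available here, for two reasons. There can be no shortcuts to the root, so $P$ will have to walk there. Moreover, an automaton can come back from the structures that we attach, so we must saturate with profiles instead of types.

\subsection{Blocks and towers}

We use letters $a_j,b_j,c_j$ for $j\geq0$.

\begin{defi}[Blocks]
A \emph{$k$-tree} is an undirected tree with at least one edge, labelled by letters of index at most $k$, in which every edge has exactly one endpoint labelled $a_k$ or $b_k$. This endpoint is \emph{minor} and the other is \emph{major}.

The \emph{block} $[C]$ of a $(k-1)$-tree $C$ is the $k$-tree obtained by replacing each edge $uv$, with $u$ major, by a path
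\[ u - a_k - c_k - b_k - v \]
with three new vertices, labelled as shown. The vertices of $C$ are called \emph{old}.
\end{defi}

\begin{defi}[The witnesses]
Eve wins $\M_0$ at a vertex if it has a neighbour labelled $b_0$. This takes one move, of priority $1$. For $k\geq1$, a \emph{long move} by a player $X$, with priority $p$ and to a state $q$, consists of four moves:
\begin{enumerate}
\item $X$ moves to a neighbour labelled $a_k$ or $b_k$;
\item $P$ moves to a neighbour labelled $c_k$;
\item $O$ moves to a neighbour with the other one of the letters $a_k,b_k$;
\item $P$ moves to a neighbour whose letter has index less than $k$, and the state becomes $q$.
\end{enumerate}
The first has priority $p$ and the others have priority $1$. A player who moves to a wrong letter loses at once. A \emph{restart} is a long move by $P$, with priority $k$, to a new state $\walk$.

The automaton $\M_k$ has the states of $\M_{k-1}$, the state $\walk$, and auxiliary states for the long moves. In a state of $\M_{k-1}$, player $P$ chooses between a restart and the transition of $\M_{k-1}$, with its moves replaced by long moves. In the state $\walk$ she may restart. If the letter is $c_{k-1}$, she may instead proceed as in the initial state of $\M_{k-1}$. Initially, $\M_k$ is at the third step of a restart, with $O$ to move to a neighbour labelled $b_k$.
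\end{defi}

For $k\geq1$, $\M_k$ is an $\varepsilon$-free $[1..k]$-automaton. Call a $(k-1)$-tree \emph{good} if $P_k$ wins $\M_{k-1}$ at some vertex labelled $c_{k-1}$, and \emph{bad} otherwise.

\begin{defi}[Towers]
\emph{Towers} are defined inductively, each with a \emph{top block}. Let $C$ be good, and take finitely many towers, possibly none. Join each of them by one edge, from a vertex of its top block labelled $a_k$ or $b_k$, to a vertex of $[C]$ labelled $c_k$. The result is a tower with top block $[C]$.
\end{defi}

\begin{lem}\label{lem:tower}
In a tower, $P$ wins $\M_k$ at every vertex labelled $c_k$. If $C$ is bad and towers are joined to $[C]$ in the same way, then $O$ wins $\M_k$ at every vertex of $[C]$ labelled $c_k$.
\end{lem}

\begin{proof}
In a tower, $P$ always stays in the current block at the second step of a long move. The play then changes block only when $O$ moves into an attached tower, which happens finitely often. At the start, and after each such change, $P$ uses restarts to walk to an old vertex of the current block at which she wins $\M_{k-1}$. From there she follows a winning strategy.

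If $C$ is bad, then $O$ stays in $[C]$ at every third step, and $P$ has no way of leaving it. Whenever she starts $\M_{k-1}$, he follows a winning strategy. Either she restarts infinitely often and the priority $k$ decides the play, or his last strategy does.
\end{proof}

\subsection{Removing one priority}

The induction needs automata that can also stand on edges. The \emph{subdivision} $\sd T$ of a $k$-tree $T$ has a \emph{midpoint} on every edge, labelled by the pair of letters of its major and minor endpoints. Types in this section are taken in subdivisions.

\begin{prop}\label{prop:trees}
For every $k\geq1$ and every $[0..k-1]$-automaton $\A$, there are $k$-trees $T^P$ and $T^O$, with vertices $t^P$ and $t^O$ labelled $c_k$, such that:
\begin{enumerate}
\item $P$ wins $\M_k$ at every vertex of $T^P$ labelled $c_k$, and $O$ wins $\M_k$ at $t^O$.
\item $\tau(t^P)\subseteq\tau(t^O)$.
\item Every type that occurs in $\sd{T^P}$ is contained in a type that occurs in $\sd{T^O}$.
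\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $k$, and treat the base case along with the step.

\medskip\noindent\emph{Saturation.}
Let $T$ be a tower, and $w$ a vertex of its top block labelled $a_k$ or $b_k$. The branch $(T,w)$ consists of $\sd T$, an exit labelled $c_k$, and an entry, which is the midpoint of a new edge between $w$ and the exit. To \emph{give the value} $y\subseteq Q$ to a vertex means to stop the game there, with $P$ winning exactly for the states in $y$.

Call two such branches equivalent if they have the same profile and, for every value given to the exit, the same set of types occurs in them. Let $\Lambda$ contain one branch from each of the finitely many equivalence classes. Let $z$ be the type of the centre, labelled $c_k$, of the flower with branches $\Lambda$.

For a $(k-1)$-tree $C$, call the vertices of $[C]$ labelled $c_k$ the \emph{top vertices}. Let $\Phi(C)$ be obtained from $[C]$ by joining, for each top vertex and each $(T,w)\in\Lambda$, a copy of $T$ to that vertex at $w$. Write $S(C)$ for the subdivision of $\Phi(C)$. The labelling $Z$ of $S(C)$ assigns $z$ to the top vertices. To every other vertex it assigns the type obtained when the top vertices are given the value $z$.

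\medskip\noindent\emph{If $C$ is good, then $\tau=Z$ on $S(C)$.}
Let $c$ be a top vertex, with neighbours $a$ and $b$ in $[C]$. Since $\Phi(C)$ is a tower, $\alpha=(\Phi(C),a)$ and $\beta=(\Phi(C),b)$ are branches whose profiles already occur in $\Lambda$. By Lemma~\ref{lem:flower}, applied in both directions, the centre of the flower with branches $\Lambda$, $\alpha$ and $\beta$ has type $z$.

Map this flower onto $S(C)$ as follows. The centre goes to $c$, and the branches of $\Lambda$ go to their copies at $c$. The entries of $\alpha$ and $\beta$ go to the midpoints of $ca$ and $cb$. The copies of $S(C)$ inside $\alpha$ and $\beta$ are mapped identically. This map preserves letters, and takes the neighbours of each vertex onto the neighbours of its image. It is therefore a bisimulation, and $\tau(c)=z$. Lemma~\ref{lem:stop} now gives $\tau=Z$.

The same bisimulation shows that every type of $S(C)$ occurs in $\beta$ when the exit has the value $z$. It then also occurs in the representative of $\beta$ in $\Lambda$. Consequently:
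\begin{equation}\label{eq:types}
\text{if $C$ is good, every type in $S(C)$ is a value of $Z$ in $S(C')$, for every $C'$.}\tag{$*$}
\end{equation}

\medskip\noindent\emph{The labelling is local.}
For arbitrary $C$, the structure $S(C)$ arises from $\sd C$ by replacing each midpoint with a finite gadget that depends only on the letter of the midpoint. Once the top vertices are removed, the component of an old vertex $u$ consists of $u$ and one or more identical legs. Up to bisimulation, it is determined by the letter of $u$. Hence $Z$ depends, at $u$ and on its legs, only on that letter and the distance from $u$. At any vertex of a gadget, $Z$ depends only on the gadget and the position in it.

An automaton $\B$, independent of $C$, can therefore run on $\sd C$ and simulate $\A^-$ on $S(C)$ labelled with $Z$. While it is at a midpoint, it stores a vertex of the gadget and makes $\varepsilon$-moves. It leaves the gadget by moving to the major or the minor endpoint, which it recognises by its letter.

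We give $\B$ a \emph{checking state} $(g,q)$ for each $q\in Q$ and each location $g$, where a location is either ``old vertex'' or a vertex of one of the gadgets. Suppose that $g$ denotes a vertex $v$ of $S(C)$ at the current vertex of $\sd C$, and that $q\in Z(v)$. Then $\B$ starts the simulation from $(v,q)$. Otherwise $P$ wins at once. Thus $Z$ is self-supporting on $S(C)$ if and only if $O$ wins from no checking state at any vertex of $\sd C$.

\medskip\noindent\emph{Use of the induction hypothesis.}
There are a bad tree $C^O$ and a good tree $C^P$ with the following property. If $O$ wins from a checking state somewhere in $\sd{C^O}$, then he wins from it somewhere in $\sd{C^P}$.

For $k\geq2$, this follows from (1) and (3) at level $k-1$, applied to the $[0..k-2]$-automaton $\B$. For $k=1$, let $C^O$ be the edge $a_0-c_0$ and let $C^P$ be the path $a_0-c_0-b_0$. Here $\A^-$ makes a single move before it tests $Z$. By locality, the winner from a checking state depends only on the current letter, and every letter of $\sd{C^O}$ occurs in $\sd{C^P}$.

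\medskip\noindent\emph{Conclusion.}
Let $T^P=\Phi(C^P)$ and $T^O=\Phi(C^O)$, and let $t^P$ and $t^O$ be top vertices. Lemma~\ref{lem:tower} gives (1). On $S(C^P)$ we have $Z=\tau$, so $Z$ is self-supporting there. By the choice of $C^O$ and $C^P$, it is also self-supporting on $S(C^O)$. By Lemma~\ref{lem:label}, $Z(v)\subseteq\tau(v)$ on $S(C^O)$. Now (2) follows from $\tau(t^P)=z=Z(t^O)$, and (3) follows from~\eqref{eq:types}.
\end{proof}

\subsection{Strictness}

\begin{thm}\label{thm:trees}
The hierarchy is strict over finite undirected trees.
\end{thm}

\begin{proof}
Suppose that a $[0..k-1]$-automaton is equivalent to $\M_k$ over undirected trees. It can be simulated on subdivisions of $k$-trees by a $[0..k-1]$-automaton $\A$. To simulate a step to a neighbour, $\A$ moves to a midpoint, remembering whether it came from the major or the minor endpoint, and then moves with priority $0$ to the other endpoint.

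Apply Proposition~\ref{prop:trees} to $\A$. Player $P$ wins $\M_k$ at $t^P$, so she wins $\A$ at $t^P$, and hence at $t^O$. But $O$ wins $\M_k$ at $t^O$, a contradiction.
\end{proof}

Since forward and backward moves coincide on symmetric structures, the theorem also holds for two-way automata.

\begin{cor}\label{cor:minor}
Let $\mathcal G$ be a minor-closed class of undirected graphs, and consider the structures whose underlying undirected graph is in $\mathcal G$. The hierarchy over these structures is strict if $\mathcal G$ has unbounded path-width, and collapses if $\mathcal G$ has bounded tree-depth.
\end{cor}

\begin{proof}
The graphs that exclude a fixed forest as a minor have bounded path-width~\cite{RS83}. In the first case, $\mathcal G$ therefore contains all trees. In the second case the cycle rank is bounded, as it is at most the tree-depth, and Corollary~\ref{cor:rank} applies.
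\end{proof}

\section{Conclusions}

Between words and trees, the index hierarchy does not pass directly from collapse to strictness. Its levels appear one at a time, as bounded feedback sets are nested inside strongly connected components. Tree-width, on the other hand, does not limit it at all: every level is present on finite undirected trees.

\subsubsection*{Further open problems}
These results do not classify all classes of structures. Among minor-closed classes, Corollary~\ref{cor:minor} leaves open those of bounded path-width and unbounded tree-depth, the simplest being undirected paths. Our saturated trees branch deeply, so they do not settle this case. If the hierarchy collapses on every class of bounded path-width, then it is strict over a minor-closed class exactly when the class contains all trees.

Theorem~\ref{thm:exact} also needs $d\geq2$. For $d=1$, that is, for cycle rank, the exact level between $r$ and $2r+1$ remains open.

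\end{document}
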